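\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hk}{\hat{k}}

\title{The matter horizon function in Euclidean Yang-Mills theories:\\ exact infrared behaviour and geometrical origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

It has been proposed that coloured matter feels the Gribov horizon through a non-local mass term, built from the inverse of the Faddeev-Popov operator $\M$. The confining character of this term has been read off from perturbative propagators, and the term itself has been introduced by hand. We address both points non-perturbatively, on a lattice, for any $SU(N)$ and any gauge coupling, with estimates that are uniform in the volume.

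In the first part we treat quarks and self-interacting scalars. We prove that the horizon term forces the full matter propagator to vanish at least as $k^2$. We also prove that the correlator $\langle\R\R\rangle$, which signals the soft BRST breaking, has the same infrared singularity as the ghost propagator, with an exactly known coefficient in one colour channel. The $1/k^4$ enhancement conjectured for this correlator is proven, as a lower bound, for minimally coupled and for refined matter. In the unrefined horizon theory it is false unless the ghost is enhanced.

In the second part we derive the horizon term, for scalars in any representation. We exhibit a gauge whose Gribov horizon, in the colour-symmetric sector, is located exactly by a matrix whose trace is the matter horizon function. We prove that the restriction to the inside of this horizon is equivalent to a Boltzmann weight, and we obtain the gap equation of the matter sector.

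\section{Introduction}

Quarks and gluons are absent from the physical spectrum. In the approach of Gribov and Zwanziger \cite{Gribov,Zw89,VZ} the absence of gluons is traced to the gauge fixing: the functional integral is restricted to the region where $\M$ is positive, and the gluon propagator then violates positivity. A recent review is \cite{Pereira}.

In \cite{Capri14}, and in the thesis \cite{Justo}, this mechanism was extended to a matter field $F$ by adding to its action a multiple of
\begin{equation}
H=\sum_{x,y}\big(t^aF_x\big)^\dagger\,(\M^{-1})^{ab}_{xy}\,\big(t^bF_y\big)\,,
\label{H}
\end{equation}
where $t^a$ are the generators of the representation. Three statements were made there. The tree-level matter propagator violates positivity. A condensate dynamically ``refines'' the theory, replacing $\M$ by $\M+\mu^2$ in \eqref{H}, so that the propagator is non-zero at $k=0$. Finally, by a factorization argument, the field $\R^a=(\M^{-1})^{ab}t^bF$ should have a $1/k^4$ correlator for every coloured field, as measured for gluons in \cite{CDMV}. The thesis closes by observing that a fundamental justification of \eqref{H} is missing.

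The model has since been extended to other gauges \cite{Capri17} and renormalized in a BRST invariant form \cite{Terin}. It has also been compared with one-loop computations for minimally coupled matter \cite{Brito23,Brito25}. All this work is perturbative. The only derivation of \eqref{H} known to us is the dimensional reduction of \cite{GPS}, which is limited to adjoint scalars and leaves the gap equation of the matter parameter undetermined. The lack of a geometrical construction is stressed again in \cite{Terin,Brito25}.

Here we obtain the following results.
\begin{itemize}
\item[\it i)] Two-sided bounds on the full matter propagator, eq.~\eqref{Dbound}. They imply positivity violation beyond perturbation theory and exclude a spontaneous refinement.
\item[\it ii)] Two-sided bounds on $\langle\R\R\rangle$ in each version of the theory, eqs.~\eqref{Qbound} and \eqref{Qmin}, and the exact sum rule \eqref{sumrule}.
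\item[\it iii)] A derivation of the horizon term from a Gribov region, eqs.~\eqref{schur} and \eqref{equiv}, with the gap equation \eqref{gap}. The Gribov parameter comes out as a colour matrix. If the free energy is self-averaging, it reduces to the single parameter of \cite{Justo}, eq.~\eqref{gapscalar}.
\end{itemize}

Several ideas are borrowed. Turning the positivity of $\M$ into infrared bounds goes back to Dell'Antonio and Zwanziger \cite{DZ,Zw91}. For gluons, Ward identities of the Gribov-Zwanziger action were used in \cite{Zw10} to argue for a $k^2$ law and for massless auxiliary fields. Bounding matter propagators in each gauge background is the strategy of Vafa and Witten \cite{VW}. The sum rule \eqref{sumrule} is an analogue of perfect screening in a Coulomb gas \cite{SL}.

Section \ref{sec:back} defines the model. Section \ref{sec:bounds} establishes {\it i)} and {\it ii)}, and section \ref{sec:geom} is devoted to {\it iii)}. Two longer proofs are given in the Appendices.

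\section{Backgrounds: the Gribov region and the horizon-like term on the lattice}
\label{sec:back}

We work on a periodic lattice of unit spacing and even side $L\geq4$, with $V=L^d$ sites. The lattice Laplacian $-\partial^2$ has eigenvalues $\hk^2=4\sum_\nu\sin^2(k_\nu/2)\leq4d$. We set $n=N^2-1$. Inequalities between operators are meant in the sense of quadratic forms.

\subsection{The Faddeev-Popov operator inside the Gribov region}

The Landau gauge consists of the stationary points, along the gauge orbits, of
\begin{equation}
E(U)=-2\sum_{\langle xy\rangle}\Re\tr U_{xy}\,.
\end{equation}
Let $\omega=\omega^aT^a$, with $T^a$ anti-Hermitian and $\tr T^aT^b=-\delta^{ab}/2$. The Hessian of $E$ under $U_{xy}\to e^{\omega_x}U_{xy}e^{-\omega_y}$ is
\begin{equation}
(\omega,\M\omega)=-2\sum_{\langle xy\rangle}\Re\tr\Big[\big((\omega_x-\omega_y)^2+[\omega_x,\omega_y]\big)U_{xy}\Big]\,.
\end{equation}
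The Gribov region $\Omega$ is the set of stationary points at which $\M\geq0$ and the only zero modes are the constants. The inverse $\M^{-1}$ is defined to be zero on the constants.

If $\omega$ has a single colour component, the commutator vanishes. Moreover, $-2\Re\tr[(T^a)^2U]\leq1$ for each $a$, since $-2(T^a)^2$ is a non-negative matrix of unit trace. Thus every diagonal colour block obeys
\begin{equation}
\M^{aa}\leq-\partial^2\qquad\text{(no sum)}\,.
\label{diag}
\end{equation}
Inside $\Omega$ the quantity $(\omega,\M\omega)^{1/2}$ is a seminorm. The triangle inequality bounds it by $\sum_a\|\partial\omega^a\|\leq\sqrt n\,\|\partial\omega\|$. Therefore
\begin{equation}
0\leq\M\leq n\,(-\partial^2)\qquad\text{for every }U\in\Omega\,.
\label{pinch}
\end{equation}

\subsection{The matter action}

The matter field has $r$ components and belongs to a non-trivial irreducible representation $\rho$. For scalars we use real components, and irreducibility is meant over the reals. For quarks $r$ includes the Dirac index. The anti-Hermitian generators satisfy
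\begin{equation}
\sum_at^{a\dagger}t^a=C_2\,,\qquad \frac1r\tr t^{a\dagger}t^b=\frac{C_2}{n}\,\delta^{ab}\,.
\label{casimir}
\end{equation}
Define $(BF)^a_x=t^aF_x$, so that $B^\dagger B=C_2$, and
\begin{equation}
W=(\M+\mu^2)^{-1}\,,\qquad P=\frac{\tau}{C_2}\,B^\dagger WB\,.
\end{equation}

The scalar action is $S=S_0+\frac12(\phi,P\phi)$, with
\begin{equation}
S_0=\frac12\sum_{\langle xy\rangle}|\phi_x-\rho(U_{xy})\phi_y|^2+\sum_x\Big(\frac{m^2}{2}|\phi_x|^2+\frac{\lambda}{4!}|\phi_x|^4\Big)\,,\qquad m^2,\lambda\geq0\,.
\end{equation}
The quark action, in $d=4$, is $\bar\psi(\mathcal D+m+P)\psi$ with $m\geq0$. The Dirac operator is only required to satisfy
\begin{equation}
\gamma_5\mathcal D\gamma_5=\mathcal D^\dagger\,,\qquad \mathcal D+\mathcal D^\dagger\geq0\,,\qquad\|\mathcal D\|\leq\ell\,,
\end{equation}
with $\ell$ independent of $U$ and $V$. This covers the naive ($\ell=d$), Wilson ($\ell=2d$) and overlap ($\ell=2$) operators. These are lattice versions of the actions of \cite{Justo}. With $g^2$ absorbed in the mass parameters used there, $\tau=2C_2\sigma^4$ for scalars and $\tau=C_2M^3$ for quarks.

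We distinguish the \emph{minimal} theory ($\tau=0$, $m>0$), the \emph{horizon} theory ($\tau>0$, $\mu=0$) and the \emph{refined} theory ($\tau>0$, $\mu>0$). The limit $\mu\to0$ at $\tau>0$ freezes the constant mode of the matter field. In the horizon theory we therefore integrate over the space $X$ of fields with $\sum_xF_x=0$, and all matter operators are projected on $X$. In the other two cases $X$ is the space of all fields. Eq.~\eqref{pinch} gives, on $X$,
\begin{equation}
P\;\geq\;\frac{\tau}{n(-\partial^2)+\mu^2}\;\geq\;p\equiv\frac{\tau}{4dn+\mu^2}\,.
\label{Plow}
\end{equation}

\subsection{The correlation functions}

We first integrate the matter field at fixed $U$. Then we average over $U$ with an \emph{arbitrary} probability measure $\nu$ on $\Omega$. This measure contains the Yang-Mills action, the weight given to the Gribov copies, the (refined) gluonic horizon function if desired, and the matter loops. The latter give a positive weight also for quarks, as shown in subsection \ref{sec:quark}. Quenched and dynamical matter are thus treated together.

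At fixed $U$, let $C$ be the scalar covariance $\langle\phi\phi^T\rangle$, or the Hermitian part of the quark propagator. For an operator $O$, let $[O]$ be the normalized trace of $O$ over the plane waves of momentum $k\neq0$, averaged with $\nu$. We define
\begin{equation}
D=[C]\,,\qquad G=[\M^{-1}]\,,\qquad G_\mu=[W]\leq G\,,\qquad G^{(2)}=[\M^{-2}]\,.
\end{equation}
Here $D$ is the matter propagator (its Dirac scalar part, for quarks) and $G$ is the ghost propagator. We take $G$ to be finite, while $G^{(2)}$ may be infinite. Since $[\,\cdot\,]$ is positive and normalized, Jensen's inequality $[f(O)]\geq f([O])$ holds for Hermitian $O$ and convex $f$. Together with \eqref{diag} and \eqref{casimir} it gives
\begin{equation}
G\geq\frac1{\hk^2}\,,\qquad G^{(2)}\geq G^2\,,\qquad [P]=\tau G_\mu\,.
\label{jensen}
\end{equation}

The correlators of $\R=\M^{-1}BF$ and of $\R_\mu=WBF$ are, respectively,
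\begin{equation}
Q=\frac{n}{C_2}\big[\M^{-1}BCB^\dagger\M^{-1}\big]\,,\qquad
Q_\mu=\frac{n}{C_2}\big[WBCB^\dagger W\big]\,.
\end{equation}
With this normalization the factorization proposed in \cite{Justo} reads $Q\approx G^2D$. In the local formulation of \cite{Justo}, integrating out the auxiliary fields turns their BRST-exact two-point function into a multiple of $\tau Q_\mu$. Of course, $Q_\mu=Q$ when $\mu=0$.

The field $\R_\mu$ takes values in $\mathrm{adjoint}\otimes\rho$, and $BB^\dagger/C_2$ is the orthogonal projector on a copy of $\rho$ in this product. The contribution of that colour channel to $Q_\mu$ is
\begin{equation}
Q^\parallel_\mu=\frac{1}{C_2^2}\big[B^\dagger WB\,C\,B^\dagger WB\big]=\frac{[PCP]}{\tau^2}\;\leq\;Q_\mu\,.
\label{Qpar}
\end{equation}

\section{The matter propagator and $\langle\R\R\rangle$ beyond perturbation theory}
\label{sec:bounds}

We are going to show that, for every $U\in\Omega$,
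\begin{equation}
(c_++P)^{-1}\;\leq\;C\;\leq\;(c_-+P)^{-1}\,,
\label{sandwich}
\end{equation}
with constants $c_\pm$ independent of $U$ and $V$. We write $w=c_-+p$, which is positive in all three theories. All results of this section follow from \eqref{sandwich} and \eqref{Plow}.

\subsection{The scalar field}

The Brascamp-Lieb inequality \cite{BL} states that, for a probability measure proportional to $e^{-S}$ on a Euclidean space, with $S$ smooth and with positive definite Hessian $S''$,
\begin{equation}
\Var f\leq\big\langle(\nabla f,(S'')^{-1}\nabla f)\big\rangle
\label{BL}
\end{equation}
for every smooth $f$ of finite variance. In our case $S''\geq m^2+P$, and $\langle\phi\rangle=0$ because $S$ is even. Taking $f$ linear gives the upper bound in \eqref{sandwich} with $c_-=m^2$. In particular, $\langle|\phi_x|^2\rangle\leq r/w$.

The lower bound is the Cram\'er-Rao argument. Integration by parts gives $\langle\phi\,\nabla S^T\rangle=1$ and $\langle\nabla S\,\nabla S^T\rangle=\langle S''\rangle\equiv I$. The covariance of $\phi-I^{-1}\nabla S$ is then $C-I^{-1}$, so that $C\geq I^{-1}$. The Hessian of the kinetic term is at most $4d$, and that of the quartic term at the site $x$ is at most $\lambda|\phi_x|^2/2$. Hence $I\leq c_++P$, and \eqref{sandwich} holds with
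\begin{equation}
c_-=m^2\,,\qquad c_+=4d+m^2+\frac{\lambda r}{2w}\,.
\end{equation}
For later use, note that when $m>0$ the same proof applies to any operator $P\geq0$, with $c_+$ replaced by
\begin{equation}
c_0=4d+m^2+\frac{\lambda r}{2m^2}\,.
\label{c0}
\end{equation}

\subsection{The quark field}
\label{sec:quark}

Write $\mathcal D+m+P=Y+iK$, with $Y$ and $K$ Hermitian. By our assumptions,
\begin{equation}
w\leq m+P\leq Y\leq\ell+m+P\,,\qquad\|K\|\leq\ell\,.
\end{equation}
The determinant is real, because $\gamma_5$ commutes with $P$ and with the projector on $X$. It does not vanish as $m$ is increased, because $Y>0$, and it is positive for large $m$. Therefore it is positive, and any number of dynamical flavours may be included in $\nu$.

The Hermitian part of the propagator is
\begin{equation}
C=(Y-iK)^{-1}\,Y\,(Y+iK)^{-1}=\big(Y+KY^{-1}K\big)^{-1}\,.
\end{equation}
Since $0\leq KY^{-1}K\leq\ell^2/w$, eq.~\eqref{sandwich} holds with
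\begin{equation}
c_-=m\,,\qquad c_+=\ell+m+\frac{\ell^2}{w}\,.
\end{equation}
Furthermore, $Y^{1/2}(Y+iK)^{-1}Y^{1/2}=(1+iY^{-1/2}KY^{-1/2})^{-1}$ has norm at most one. Thus, for any $u,u'\in X$,
\begin{equation}
\big|\big(u,(Y+iK)^{-1}u'\big)\big|^2\leq\big(u,(m+P)^{-1}u\big)\big(u',(m+P)^{-1}u'\big)\,.
\label{fullquark}
\end{equation}

\subsection{The infrared bounds}

\paragraph{The propagator.} We apply $[\,\cdot\,]$ to \eqref{sandwich}. On the left we use Jensen's inequality and \eqref{jensen}, and on the right we use \eqref{Plow}. The result is
\begin{equation}
\boxed{\;\frac{1}{c_++\tau G_\mu(k)}\;\leq\;D(k)\;\leq\;\frac{n\hk^2+\mu^2}{\tau+c_-(n\hk^2+\mu^2)}\;}
\label{Dbound}
\end{equation}
By \eqref{fullquark}, the upper bound also holds for the norm of the complete quark propagator at momentum $k$, with all its Dirac structures.

\paragraph{The BRST-exact correlator.} Let $\tau>0$. From \eqref{sandwich} we have $P^2(c_++P)^{-1}\leq PCP\leq P$, and the function $x^2/(c_++x)$ is convex for $x\geq0$. This bounds \eqref{Qpar} on both sides. To bound the sum over all colour channels, put $A=W^{1/2}B$. Since $C\leq P^{-1}=(C_2/\tau)(A^\dagger A)^{-1}$ and $A(A^\dagger A)^{-1}A^\dagger$ is an orthogonal projector,
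\begin{equation}
WBCB^\dagger W\leq\frac{C_2}{\tau}\,W^{1/2}A(A^\dagger A)^{-1}A^\dagger W^{1/2}\leq\frac{C_2}{\tau}\,W\,.
\end{equation}
Altogether,
\begin{equation}
\boxed{\;\frac{G_\mu^2}{c_++\tau G_\mu}\;\leq\;Q_\mu^\parallel\;\leq\;\frac{G_\mu}{\tau}\,,\qquad Q^\parallel_\mu\;\leq\;Q_\mu\;\leq\;\frac{n\,G_\mu}{\tau}\;}
\label{Qbound}
\end{equation}

\paragraph{The correlator of $\R$ when $P$ is bounded.} Set $c'=c_+$ in the minimal theory, and $c'=c_++\tau/\mu^2$ in the refined one. Then \eqref{sandwich} gives $1/c'\leq C\leq1/w$. By \eqref{casimir}, $(n/C_2)[\M^{-1}BB^\dagger\M^{-1}]=G^{(2)}$. Using \eqref{jensen}, we find
\begin{equation}
\boxed{\;\frac{1}{c'\,\hk^4}\;\leq\;\frac{G^2}{c'}\;\leq\;\frac{G^{(2)}}{c'}\;\leq\;Q\;\leq\;\frac{G^{(2)}}{w}\;}
\label{Qmin}
\end{equation}

We may now describe the three regimes. We call the ghost \emph{non-enhanced} if $G\leq Z/\hk^2$ with $Z$ independent of the volume.

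\begin{itemize}
\item[\it i)] \emph{Minimal theory.} The correlator $\langle\R\R\rangle$ grows at least as $1/k^4$, with no hypothesis on the gauge sector. It is also universal: for scalars and quarks in any representation it equals, within constant factors, the same function $G^{(2)}$ of the gauge ensemble.

\item[\it ii)] \emph{Horizon theory.} The propagator obeys $D\leq n\hk^2/\tau$. If the ghost is non-enhanced, also $D\geq\hk^2/(\tau Z+c_+\hk^2)$, so that the exponent is exactly two. From \eqref{Qbound} and $G\geq1/\hk^2$ we get, for any behaviour of the ghost,
\begin{equation}
\frac{1}{1+c_+\hk^2/\tau}\;\leq\;\frac{\tau\,Q^\parallel_0(k)}{G(k)}\;\leq\;1\,,
\qquad\text{so that}\qquad\lim_{k\to0}\frac{\tau\,Q_0^\parallel(k)}{G(k)}=1\,,
\label{sumrule}
\end{equation}
uniformly in the volume. The full correlator lies between $Q^\parallel_0$ and $nG/\tau$. With a non-enhanced ghost it behaves as $1/k^2$.

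\item[\it iii)] \emph{Refined theory.} The propagator stays above $1/c'$, and $\langle\R\R\rangle$ grows at least as $1/k^4$. However, the BRST-exact correlator is now $\tau Q_\mu$, which is at most $n/\mu^2$ and has no infrared singularity.
\end{itemize}

\subsection{Positivity violation}

Consider scalars with $\tau>0$, and the correlator at zero spatial momentum,
\begin{equation}
\Delta(t)=\frac1L\sum_{k_0}e^{ik_0t}D(k_0,\vec0)\,,\qquad t\in\mathbb Z\,.
\end{equation}
A positive spectral representation requires $\Delta(t)\geq0$. The upper bound in \eqref{Dbound} is valid also at $k=0$, by the same proof if $\mu>0$, and because $D(0)=0$ if $\mu=0$. For $\alpha>0$ we have
\[
\sum_{t\in\mathbb Z}e^{-\alpha|t|+ik_0t}=\frac{2\sinh\alpha}{\hk_0^2+4\sinh^2(\alpha/2)}\,.
\]
Hence $\sum_te^{-\alpha|t|}\Delta(t)\leq(2n/\tau)\sinh\alpha$, provided that $\mu^2\leq4n\sinh^2(\alpha/2)$.

At least half of the values of $k_0$ have $\hk_0^2\geq2$. Let $G_*$ bound the ghost propagator at these large momenta. The lower bound in \eqref{Dbound} then controls $\Delta(0)$, and we obtain
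\begin{equation}
\sum_{t\neq0}e^{-\alpha|t|}\Delta(t)\;\leq\;\frac{2n\sinh\alpha}{\tau}-\frac{1}{2(c_++\tau G_*)}\,.
\end{equation}
Suppose that $G_*$ stays bounded as $V\to\infty$ and $\mu\to0$. Then the right-hand side is negative for a small $\alpha$ independent of the volume. Since $|\Delta(t)|\leq1/w$, the correlator takes a negative value whose size and distance are both controlled uniformly in $V$. Positivity is therefore violated in the thermodynamic limit of the horizon theory, and of the refined theory with small $\mu$.

\subsection{Discussions about the results}

The horizon term does confine matter in Gribov's sense, at every value of the gauge and quartic couplings. This confirms the central claim of \cite{Capri14,Justo}. Two of the accompanying claims have to be modified.

First, the refinement does not arise by itself. The bound $D\leq(n\hk^2+\mu^2)/\tau$ holds for every volume and every $\nu$. If $\mu^2$ is regarded as a source and removed after the thermodynamic limit, the propagator still vanishes at $k=0$. The condensate computed in \cite{Justo} is proportional to $\tau V^{-1}\sum_kQ(k)$, and it is indeed non-zero by \eqref{Qbound}. It does not, however, act as a mass. The refined action defines a different theory.

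Second, a measurement of $\langle\R\R\rangle\sim1/k^4$ for matter would not be evidence for a horizon term. By \eqref{Qmin}, at least this enhancement occurs for ordinary lattice matter, where $\tau=0$. With a non-enhanced ghost, the BRST-exact correlator behaves as $1/k^4$ in none of the three theories.

\section{A geometrical origin for the horizon-like term}
\label{sec:geom}

In this section the matter field is a scalar with $m>0$. We first determine what kind of derivation is possible, and then we give one.

\subsection{What an exact gauge fixing cannot do}
\label{sec:nogo}

The quantity $(\phi,\nabla S_0)$ is gauge invariant. In the theory with action $S_0$, integration by parts shows that its expectation value is $rV$. This remains true after any exact gauge fixing, by which we mean any rule, possibly random and dependent on $\phi$, that moves each configuration along its orbit. In the presence of the horizon term, the same integration by parts and \eqref{sandwich} give
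\begin{equation}
\big\langle(\phi,\nabla S_0)\big\rangle=\dim X-\Tr PC\;\leq\;rV\,\frac{c_+}{c_++p}
\end{equation}
for every $U$. The two values differ by an extensive amount. Hence no exact gauge fixing of $S_0$ produces $\tau>0$. A derivation has to change the relative weights of the orbits. Gribov's prescription does so, since it counts all local minima of a functional along each orbit.

\subsection{A suitable gauge choice}

For $\kappa>0$, consider the gauge defined by minimizing, along the orbits,
\begin{equation}
E_\kappa(U,\phi)=E(U)-\frac{\kappa V}{2}\,|v|^2\,,\qquad v=\frac1V\sum_x\phi_x\,.
\end{equation}
This functional is invariant under global colour rotations. Its stationary points satisfy $\partial E/\partial\omega^a_x=\kappa\,(v,t^a\phi_x)$. This is a gauge condition of 't Hooft's type, with the vacuum expectation value replaced by the volume average of the field.

We study the \emph{colour-symmetric sector}, $v=0$. There the gauge condition is precisely the Landau one, and $\phi$ belongs to the space $X$ on which the horizon theory is defined. The Hessian, nevertheless, depends on the matter field. Define the $nV\times r$ matrix $J^{ax,i}=(t^a\phi_x)^i$, whose columns are orthogonal to the constants. A gauge transformation gives $v=J^T\omega/V+O(\omega^2)$, so that the Faddeev-Popov operator is
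\begin{equation}
\M_\kappa=\M-\frac{\kappa}{V}\,JJ^T\,.
\end{equation}
On the non-constant modes, $\M_\kappa>0$ requires $\M>0$. When $\M>0$ we may introduce the $r\times r$ matrix
\begin{equation}
h=\frac1V\,J^T\M^{-1}J\geq0\,,\qquad V\tr h=H\,,
\end{equation}
where $H$ is the matter horizon function \eqref{H}. The operator $V^{-1}\M^{-1/2}JJ^T\M^{-1/2}$ has the same non-zero eigenvalues as $h$. Consequently,
\begin{equation}
\boxed{\;\M_\kappa>0\iff\M>0\ \text{ and }\ \kappa h<1\,,\qquad\det\M_\kappa=\det\M\,\det(1-\kappa h)\;}
\label{schur}
\end{equation}
The new part of the Gribov horizon lies where the largest eigenvalue of $h$ reaches $1/\kappa$. This holds for each configuration and at finite volume. For comparison, the gluonic horizon function can miss the first zero mode of a given configuration \cite{Tedesco}.

\subsection{Implementing the restriction: the gap equation}

By \eqref{schur}, Gribov's integral in the sector $v=0$ is the usual Landau gauge integral over $\Omega$, with the matter partition function replaced by
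\begin{equation}
Z_\kappa=\int_Xd\phi\;e^{-S_0}\,\det(1-\kappa h)\;\theta(\kappa h<1)\,.
\end{equation}
We compare it with a Boltzmann weight. For a symmetric $r\times r$ matrix $\Lambda\geq0$, let
\begin{equation}
Z(\Lambda)=\int_Xd\phi\;e^{-S_0-V\tr\Lambda h}\,,\qquad\Phi(\Lambda)=\ln Z(\Lambda)+\frac V\kappa\tr\Lambda\,.
\end{equation}
The corresponding probability measures, at fixed $U$, are denoted by $\pi_\kappa$ and $\pi_\Lambda$. The choice $\Lambda=\sigma^4\mathbf 1$ is the horizon theory of \cite{Justo}.

In the gauge sector, the passage from the sharp restriction to a Boltzmann weight relies on hypotheses \cite{Zw94}. In the present case it can be proven. Appendix \ref{app:equiv} establishes the following, \emph{for every $U\in\Omega$, every $\kappa>0$ and $V\geq(6r)^3$}.
\begin{itemize}
\item[(a)] The function $\Phi$ attains its minimum at a matrix $\Lambda_U\geq0$. This matrix satisfies $\tr\Lambda_U\leq\kappa r/2$ and the gap equation
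\begin{equation}
\kappa\langle h\rangle_{\Lambda_U}\leq1\,,\qquad\Lambda_U\big(1-\kappa\langle h\rangle_{\Lambda_U}\big)=0\,.
\label{gap}
\end{equation}
\item[(b)] The two free energies differ by a subextensive amount:
\begin{equation}
\boxed{\;0\;\leq\;\Phi(\Lambda_U)-\ln Z_\kappa\;\leq\;13\,r^2\,V^{2/3}\;}
\label{equiv}
\end{equation}
\item[(c)] There is a joint distribution of fields $\phi$ and $\phi'$, with marginals $\pi_\kappa$ and $\pi_{\Lambda_U}$, such that
\begin{equation}
\Big\langle\frac1V\sum_x|\phi_x-\phi'_x|^2\Big\rangle\leq\frac{26\,r^2}{m^2\,V^{1/3}}\,.
\label{coupling}
\end{equation}
\end{itemize}

A single configuration $U$ is not colour symmetric, which is why $\Lambda_U$ is a matrix. To recover one parameter we need a hypothesis on the gauge ensemble. Assume that $\nu$ is invariant under global rotations. Assume also that the free energy is \emph{self-averaging}: for each $\Lambda\geq0$, the quantity $V^{-1}\ln Z(\Lambda)$ converges in probability to a non-random limit, continuous in $\Lambda$. Appendix \ref{app:scalar} shows that $\Lambda_U$ may then be replaced by a constant $\sigma^4\mathbf 1$, with errors $o(V)$ in \eqref{equiv} and $o(1)$ in \eqref{coupling}, in probability. Moreover, with $p_0=C_2/(4dn)$ and for $\kappa>c_0/p_0$,
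\begin{equation}
\frac{\langle H\rangle}{V}\to\frac r\kappa\,,\qquad 0<\kappa-\frac{c_0}{p_0}\;\leq\;2\sigma^4\;\leq\;\kappa\,.
\label{gapscalar}
\end{equation}
This is the action of \cite{Justo}, together with the matter counterpart of Zwanziger's horizon condition.

\subsection{The scalar propagator inside the horizon}

The infrared suppression does not require self-averaging. The measure $\pi_{\Lambda_U}$ has the action $S_0+\frac12(\phi,P_\Lambda\phi)$, where, by \eqref{pinch},
\begin{equation}
P_\Lambda=2B^T(\M^{-1}\otimes\Lambda_U)B\;\geq\;\frac2n\,(-\partial^2)^{-1}\otimes\Theta\,,\qquad\Theta=\sum_at^{aT}\Lambda_Ut^a\,.
\label{PLambda}
\end{equation}
We need a lower bound on $\Theta$. Eq.~\eqref{pinch} gives $H\geq p_0\|\phi\|^2$, so the gap equation implies $\Tr C\leq rV/(\kappa p_0)$.

Take a unit colour vector $e$, and the $(V-1)$-dimensional subspace of $X$ of fields parallel to $e$. The normalized trace of $C$ on it is at most $2r/(\kappa p_0)$. The $n\times n$ matrices $(t^ae,\Lambda_Ut^be)$ and $\sum_x(\M^{-1})^{ab}_{xx}$ are non-negative, so the trace of their product is at most the product of their traces. The normalized trace of $P_\Lambda$ on the subspace is therefore at most $2g_U(e,\Theta e)$, where $g_U=\Tr\M^{-1}/(V-1)$. From $C\geq(c_0+P_\Lambda)^{-1}$ and Jensen's inequality,
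\begin{equation}
c_0+2g_U\,(e,\Theta e)\geq\frac{\kappa p_0}{2r}\,.
\end{equation}
For $\kappa\geq4rc_0/p_0$ this gives $\Theta\geq\kappa p_0/(8rg_U)$. We insert this in \eqref{PLambda}, use $C\leq P_\Lambda^{-1}$ and average over $U$. The propagator of the Boltzmann ensemble then obeys
\begin{equation}
D_\Lambda(k)\leq\frac{4n^2r\,\bar G}{\kappa p_0}\;\hk^2\,,\qquad\bar G=\frac1{V-1}\sum_{k\neq0}G(k)\,.
\label{Dgeom}
\end{equation}
The number $\bar G$ is the ghost propagator at coincident points. It is bounded in $d\geq3$ if the ghost is non-enhanced.

Finally, let $D_\kappa$ be the propagator computed with the sharp restriction. The triangle inequality, Parseval's identity and \eqref{coupling} give
\[
\frac1V\sum_k\Big(\sqrt{D_\kappa(k)}-\sqrt{D_\Lambda(k)}\Big)^2\leq\frac{26\,r}{m^2V^{1/3}}\,.
\]
So, if $\bar G$ is bounded, every thermodynamic limit of $D_\kappa$ satisfies \eqref{Dgeom} for almost all $k$.

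\subsection{Discussions about the results}

No term was added to the action in this section. The horizon function came from the Hessian of a gauge-fixing functional, and the restriction to positive Hessian made the scalar propagator vanish in the infrared. The construction applies to every representation and allows an independent quartic coupling, neither of which is available from dimensional reduction \cite{GPS}.

Its scope should be kept in mind. The gap equation fixes $\sigma$ in terms of $\kappa$, which labels the gauge and remains free. Besides, we have imposed $v=0$. We do not claim that this sector dominates the integral over $v$, and for large $\kappa$ we expect that it does not, since $E_\kappa$ favours aligned fields. Subsection \ref{sec:nogo} shows that any derivation of the horizon term must involve some reweighting of the orbits.

\section{Final words}

We have determined the infrared behaviour of matter with a horizon-like term, without expanding in any coupling. The propagator vanishes at least as $k^2$, and $\langle\R\R\rangle$ follows the ghost propagator, with the exact ratio \eqref{sumrule}. The universal enhancement conjectured in \cite{Capri14,Justo} belongs to the minimal and refined theories, where we proved it as a lower bound. For scalars, we also obtained the horizon term and its gap equation from a Gribov region.

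Some questions remain open. Our estimates hold at fixed lattice spacing and for non-negative bare masses, and we have not taken a continuum limit. A matching $1/k^4$ upper bound in the minimal theory is equivalent, by \eqref{Qmin}, to the same bound on $G^{(2)}$, which we have not proven. The geometrical construction does not cover quarks, because the positivity condition has no direct meaning for Grassmann fields. Lastly, our proofs use the independence of $\M$ from the matter field, so they make no statement about the refinement of the gluon sector.

\appendix

\section{Equivalence between the restriction and the Boltzmann weight}
\label{app:equiv}

\paragraph{The minimization.} It is convenient to treat a slightly more general problem. For $0\leq\delta\leq1/2$ put $\epsilon=\kappa\delta$, and minimize
\[
\ln Z(\Lambda)+(1-\delta)\frac V\kappa\tr\Lambda\qquad\text{over }\Lambda\geq\epsilon\mathbf 1\,.
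\]
For $t=\tr\Lambda\geq1$, the rescaling $\phi\to\phi/\sqrt t$ gives $Z(\Lambda)\geq Z(t\mathbf 1)\geq t^{-rV/2}Z(\mathbf 1)$. The function thus grows at infinity, and it has a minimizer $\Lambda$.

The gradient at the minimizer is $(V/\kappa)\Gamma$, with $\Gamma=1-\delta-\kappa\langle h\rangle_\Lambda\leq1$. Minimality means $\tr\Gamma(\Lambda'-\Lambda)\geq0$ for all $\Lambda'\geq\epsilon\mathbf 1$. Choosing $\Lambda'\geq\Lambda$, and then $\Lambda'=\epsilon\mathbf 1$, we get
\begin{equation}
\Gamma\geq0\,,\qquad\tr\Lambda\Gamma=\epsilon\tr\Gamma\leq\kappa\delta r\,.
\label{KKT}
\end{equation}
Integration by parts gives $2V\tr\Lambda\langle h\rangle_\Lambda=\dim X-\langle(\phi,\nabla S_0)\rangle_\Lambda\leq rV$. Combined with \eqref{KKT}, this yields
\begin{equation}
(1-\delta)\tr\Lambda\leq\kappa r\big(\tfrac12+\delta\big)\,,\qquad\text{hence}\qquad\tr\Lambda\leq2\kappa r\,.
\label{trL}
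\end{equation}
The case $\delta=0$ is statement (a), since two non-negative matrices with traceless product have zero product.

\paragraph{The first inequality in \eqref{equiv}.} For any $\Lambda\geq0$,
\begin{equation}
\frac{d\pi_\kappa}{d\pi_\Lambda}=\frac{e^{\Phi(\Lambda)}}{Z_\kappa}\,\chi\,,\qquad
\chi=\det(1-\kappa h)\,\theta(\kappa h<1)\,e^{-\frac V\kappa\tr\Lambda(1-\kappa h)}\,.
\label{density}
\end{equation}
Clearly $0\leq\chi\leq1$. Therefore $Z_\kappa=e^{\Phi(\Lambda)}\langle\chi\rangle_\Lambda\leq e^{\Phi(\Lambda)}$.

\paragraph{The second inequality in \eqref{equiv}.} Choose $\delta=3rV^{-1/3}\leq1/2$, and let $\Lambda$ be the corresponding minimizer. Let $y_i(\phi)$ be the columns of $\M^{-1/2}J$. They are linear in $\phi$, with $Vh_{ij}=(y_i,y_j)$ and $\|y\|^2=V\tr h$.

In a direction $\eta\in X$, the Hessian of the action is at least $2\epsilon\|y(\eta)\|^2$. The derivative of $Vh_{ij}$ in that direction is at most $2\|y(\eta)\|\,\|y(\phi)\|$ in absolute value. Then \eqref{BL} and $\kappa\langle h\rangle_\Lambda\leq1$ give
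\begin{equation}
\Var(Vh_{ij})\leq\frac{2V\langle\tr h\rangle_\Lambda}{\epsilon}\leq\frac{2Vr}{\kappa^2\delta}\,.
\label{varh}
\end{equation}
Note that the small eigenvalues of $\M$ do not appear in this bound.

Put $\xi=\kappa(h-\langle h\rangle_\Lambda)$. Its mean square Hilbert-Schmidt norm is at most $2r^3/(\delta V)$. By Chebyshev's inequality, the probability that $\|\xi\|>\delta/2$ is at most $8r^3/(\delta^3V)=8/27$. On the complementary event, $1-\kappa h=\delta+\Gamma-\xi\geq\delta/2$. On the same event, \eqref{KKT} and \eqref{trL} give
\[
\tr\Lambda(1-\kappa h)\leq\tfrac32\,\delta\tr\Lambda+\kappa\delta r\leq4\kappa\delta r\,.
\]
Thus $\langle\chi\rangle_\Lambda\geq\frac12(\delta/2)^re^{-4\delta rV}$. Since $\Phi(\Lambda_U)\leq\Phi(\Lambda)$,
\[
\Phi(\Lambda_U)-\ln Z_\kappa\leq12r^2V^{2/3}+r\ln\frac2\delta+\ln2\leq13r^2V^{2/3}\,.
\]

\paragraph{The joint distribution.} We use Talagrand's transport inequality in the form given in \cite{OV}. Let $\pi\propto e^{-S}$ with $S''\geq m^2>0$, and let $\pi'$ be a probability measure with a density relative to $\pi$. Then there is a joint distribution with marginals $\pi'$ and $\pi$ such that
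\[
\big\langle\|\phi-\phi'\|^2\big\rangle\leq\frac2{m^2}\int\ln\frac{d\pi'}{d\pi}\,d\pi'\,.
\]
For $\pi=\pi_\Lambda$ and $\pi'=\pi_\kappa$, eq.~\eqref{density} turns this into
\begin{equation}
\big\langle\|\phi-\phi'\|^2\big\rangle\leq\frac2{m^2}\big(\Phi(\Lambda)-\ln Z_\kappa\big)\,,
\label{T2}
\end{equation}
for any $\Lambda\geq0$. The choice $\Lambda=\Lambda_U$ gives \eqref{coupling}.

\section{Reduction to a single Gribov parameter}
\label{app:scalar}

All limits in this Appendix are in probability. Let $\varphi(\Lambda)=\lim\Phi(\Lambda)/V$. This function is continuous by hypothesis, and it is convex because $\Phi$ is. It is invariant under $\Lambda\to\rho(g)\Lambda\rho(g)^T$, because $\nu$ is invariant under global rotations.

By (a), every $\Lambda_U$ lies in the compact, convex and invariant set $\mathcal K=\{\Lambda\geq0,\ \tr\Lambda\leq\kappa r/2\}$. Averaging a minimizer of $\varphi$ on $\mathcal K$ over the group gives an invariant minimizer. By irreducibility it equals $\sigma^4\mathbf 1$, with $0\leq2\sigma^4\leq\kappa$.

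Given $\varepsilon>0$, choose finitely many matrices $\Lambda'$ such that each $\Lambda\in\mathcal K$ satisfies $\Lambda\leq\Lambda'$ and $\tr(\Lambda'-\Lambda)\leq\varepsilon$ for one of them. Since $Z$ is decreasing, $\Phi(\Lambda)\geq\Phi(\Lambda')-V\varepsilon/\kappa$. We let $V\to\infty$ at these finitely many points, and then $\varepsilon\to0$, using the continuity of $\varphi$. We obtain
\begin{equation}
0\leq\Phi(\sigma^4\mathbf 1)-\Phi(\Lambda_U)=o(V)\,.
\label{near}
\end{equation}
Together with \eqref{equiv} and \eqref{T2}, this proves the equivalence with the horizon theory. It also shows that $t=\sigma^4$ minimizes $\varphi(t\mathbf 1)$ over all $t\geq0$.

It remains to prove \eqref{gapscalar}. We have
\[
\frac{d}{dt}\frac{\Phi(t\mathbf 1)}{V}=\frac r\kappa-\frac{\langle H\rangle_t}{V}\,.
\]
Put $P_0=B^T\M^{-1}B\geq p_0$. The lower bound in \eqref{sandwich}, with the constant \eqref{c0}, gives
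\[
\langle H\rangle_t=\Tr P_0C\geq\Tr\frac{P_0}{c_0+2tP_0}\geq\frac{r(V-1)\,p_0}{c_0+2tp_0}\,.
\]
So $\varphi(t\mathbf 1)$ is strictly decreasing for $2t<\kappa-c_0/p_0$, which proves the lower bound on $\sigma^4$.

Finally, the argument leading to \eqref{varh} gives $\Var H\leq2\langle H\rangle_t/t$, and integration by parts gives $2t\langle H\rangle_t\leq rV$. The second derivative of $\Phi(t\mathbf 1)/V$ is therefore between $0$ and $r/t^2$. By \eqref{near}, this function is within $o(1)$ of its minimum at $t=\sigma^4>0$, so its first derivative there tends to zero. This is the statement $\langle H\rangle/V\to r/\kappa$.

\end{document}
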